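\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\ii}{\mathsf i}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\suma}{\mathbf a}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\He}{\mathsf{He}}
\newcommand{\Rub}{\mathsf{Rub}}
\DeclareMathOperator{\Coeff}{Coeff}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\allowdisplaybreaks

\title{An operator proof of the cohomological representations of quantum tau functions}
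\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2024, Blot, Lewa\'nski and Shadrin expressed the correlators of the topological tau function of any quantum double ramification hierarchy as integrals of the quantum $A$-class. We give a short proof of their theorem. It rests on two identities: the topological initial condition turns the Hamiltonians into Fourier modes of their densities, and the rubber operator conjugates creation operators into these modes. The commutators are never expanded in graphs, and the polynomiality of the integrals is a by-product. Inverting the rubber operator gives their second representation, by $\Omega$-classes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the Witten--Kontsevich theorem, intersection numbers on the moduli spaces of curves have been a source of tau functions. Buryak \cite{Bur} used the double ramification (DR) cycle to attach an integrable hierarchy to every cohomological field theory (CohFT). This hierarchy was quantised in \cite{BR}, and its quantum tau functions were defined in \cite{BDGR20}. For the trivial CohFT, their coefficients were related to Hurwitz numbers in \cite{Blot} and to relative Gromov--Witten invariants in \cite{BB}.

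\medskip

The general case is due to Blot, Lewa\'nski and Shadrin \cite{BLS}, who represent the quantum correlators in two ways:
\begin{enumerate}
\item for every CohFT, by the quantum $A$-class, which is defined through rubber maps to $\mathbb P^1$;
\item for CohFTs of low degree, by an $\Omega$-class.
\end{enumerate}
Their proof of (1), the only one we know of, expands the nested commutators over a family of decorated graphs. It then converts this sum into a sum over a second family, by extending the combinatorial argument of \cite[Section~6.5.2]{BDGR20}, and matches the result with a graph expansion of the $A$-class. It also needs a long computation with Zagier's spanning tree formula, and separate inductions for the polynomiality of the $A$-class.

\medskip

The purpose of this paper is to give a simpler proof. Let $G(z)$ be the generating series of the densities of \cite{BR}. We use two observations.
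\begin{itemize}
\item The substitution $u^1\mapsto u^1+x$, which defines the topological solution, multiplies $G(z)$ by $e^{zx}$. For $z=\ii a$ it therefore replaces the Hamiltonian, that is, the zero mode of $G(z)$, by its $a$-th mode.
\item The $a$-th mode of $G(a)$ is a creation operator conjugated by the rubber operator $S$.
\end{itemize}
The generating polynomial of the correlators is thus a matrix element of $S$, and this matrix element is the integral of the $A$-class by definition. The first observation comes from a push-forward property of the DR cycle, which we prove in a page, without spanning trees. Representation (2) follows from the formula for $S^{-1}$.

\medskip

Several ingredients are borrowed. The use of Fock spaces for relative invariants goes back to \cite{EGH}, see also \cite{Katz}, and our conjugation resembles the dressing in \cite{OP}. The relation \eqref{eq:psi} below, from \cite{BSSZ}, is also the geometric input of \cite{BLS}. The fact that only one ordering survives in the nested commutators is used in \cite{BB,BLS}. The localization that we use for (2) is that of \cite{BLS2}. No statement of \cite{BLS} is assumed.

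\subsection{Outline of the paper}
The rest of this section fixes the definitions and lists the results that we quote. Section~\ref{sec:main} contains the statements. The push-forward property is proved in Section~\ref{sec:push}, and the two representations in Sections~\ref{sec:A} and~\ref{sec:He}. Section~\ref{sec:tech} checks that the normalisation of the two-point functions is consistent.

\subsection{The quantum DR hierarchy and its correlators}

\subsubsection{Cohomological field theories}
Fix a CohFT $c_{g,n}$ with metric $\eta$ and basis $v_1,\dots,v_N$, where $v_1$ is the unit. As in \cite{BR,BLS}, only even cohomology is considered, and $c_{g,n;k}$ is the component in $H^{2k}$. Repeated Greek indices are summed. Put
\[
h\coloneqq\ii\hbar,\qquad
C_{g,n}\coloneqq\sum_{l,k}h^{g-1-l}(-\epsilon^2)^l\mu^k\,\lambda_l\,c_{g,n;k},\qquad
C_{0,2}(v_\alpha,v_\beta)\coloneqq h^{-1}\eta_{\alpha\beta}.
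\]
The classes $C$ split along the boundary with a factor $h\eta^{\alpha\beta}$ at each node, and inserting $v_1$ amounts to pulling back under the forgetful map. On disconnected curves, $C$ is the product over the components. We write $\Coeff_{g,l,k}$ for the coefficient of $\epsilon^{2l}\hbar^{g-l}\mu^k$.

\subsubsection{The star product}
Differential polynomials are the elements of $\mathbb C[[u^*_0]][u^*_{>0}][[\epsilon,\hbar,\mu]]$, with the derivation $\partial_x=\sum_s u^\alpha_{s+1}\partial/\partial u^\alpha_s$. We view them as Fourier series through $u^\alpha_s=\sum_{b\in\mathbb Z}(\ii b)^sp^\alpha_be^{\ii bx}$, and write
\[
f=\sum_{a\in\mathbb Z}f_{(a)}e^{-\ii ax},\qquad \overline f\coloneqq f_{(0)}.
\]
The constant term of $\overline f$ plays no role in the commutators below. These are taken for the product
\[
f\star f'=f\exp\Big(\sum_{b>0}hb\,\eta^{\alpha\beta}\overleftarrow{\frac{\partial}{\partial p^\alpha_b}}\overrightarrow{\frac{\partial}{\partial p^\beta_{-b}}}\Big)f'.
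\]
By \cite[Section~1.2]{BR}, the commutator of two differential polynomials has the form
\begin{equation}\label{eq:local}
[f(x),f'(y)]=\sum_{I,J,j}\kappa_{I,J,j}\,(\partial_If)(x)\,\delta^{(j)}(x-y)\,(\partial_Jf')(y),\qquad \delta(x)=\sum_{b\in\mathbb Z}e^{\ii bx}.
\end{equation}
Here $\partial_I$ and $\partial_J$ are products of the same number $m\ge1$ of derivatives $\partial/\partial u^*_*$. The constants $\kappa_{I,J,j}\in\mathbb C\hbar^m$ do not depend on $f,f'$, and for fixed $I,J$ they vanish for large $j$. We do not need their values.

\subsubsection{Hamiltonians and correlators}
For a list $\vec b=(b_1,\dots,b_m)$ of integers we put $|\vec b|=\sum b_j$, $p^{\vec\beta}_{\vec b}=\prod p^{\beta_j}_{b_j}$ and $v_{\vec\beta}=(v_{\beta_1},\dots,v_{\beta_m})$. A sum over $\vec b$ includes the sum over its length $m$. For $d\ge-1$, the Hamiltonian densities are
\[
H_{d,\alpha}=\sum_{\substack{g,\vec b\\2g+m>0}}\frac{h}{m!}\Big(\int_{\DR_g(0,\vec b,-|\vec b|)}\psi_1^{d+1}C_{g,m+2}(v_\alpha,v_{\vec\beta},v_1)\Big)p^{\vec\beta}_{\vec b}\,e^{\ii|\vec b|x}.
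\]
The $\overline H_{d,\alpha}$ commute \cite{BR}. One can therefore define two-point functions, for $d_1,d_2\geq0$, by
\[
\hbar\,\partial_x\Omega_{d_1,\alpha_1;d_2,\alpha_2}=[H_{d_1-1,\alpha_1},\overline H_{d_2,\alpha_2}].
\]
Let $\partial_0\coloneqq\partial/\partial u^1_0=\partial/\partial p^1_0$. Following \cite{BLS}, the constants of integration are fixed by
\begin{equation}\label{eq:norm}
\big(\partial_0\Omega_{d_1,\alpha_1;d_2,\alpha_2}-\Omega_{d_1-1,\alpha_1;d_2,\alpha_2}-\Omega_{d_1,\alpha_1;d_2-1,\alpha_2}\big)\big|_{u=0}=0,\qquad(d_1,d_2)\ne(0,0),
\end{equation}
where terms with a negative index are zero. Lemma~\ref{lem:const} shows that this system has exactly one solution.

\begin{defn}
Let $\ev$ be the evaluation at $u^\alpha_s=\delta_{\alpha,1}\delta_{s,1}$. For $2g-2+n>0$ and $n\ge2$, the \emph{quantum correlators} are
\begin{multline*}
\langle\tau_{d_1,\alpha_1}\cdots\tau_{d_n,\alpha_n}\rangle_{l,g-l;k}\\
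\coloneqq\ii^{\sum d_j-3g+3-n+k}\Coeff_{g,l,k}\ev\Big(\hbar^{2-n}\big[\cdots[\Omega_{d_1,\alpha_1;d_2,\alpha_2},\overline H_{d_3,\alpha_3}],\dots,\overline H_{d_n,\alpha_n}\big]\Big).
\end{multline*}
For $n=1$ and $g\ge1$ one sets $\langle\tau_{d,\alpha}\rangle_{l,g-l;k}\coloneqq\langle\tau_{0,1}\tau_{d+1,\alpha}\rangle_{l,g-l;k}$.
\end{defn}

\subsection{Background on DR cycles and rubber maps}

\subsubsection{Pixton's formula}
Let $\Gamma$ be a stable graph whose legs carry integers $a_j$ of sum zero. A weighting modulo $r$ is a map $w$ from the half-edges to $\{0,\dots,r-1\}$ which, modulo $r$, equals $a_j$ on the $j$-th leg and has sum zero on each edge and at each vertex. Let $Q$ be a polynomial in the weights of the half-edges other than legs. We use the following two facts.
\begin{itemize}
\item[(P1)] For large $r$, the sum $r^{-h^1(\Gamma)}\sum_wQ(w)$ is a polynomial in $r$ \cite[Proposition~$3''$]{JPPZ}. Its constant term $\Av_\Gamma(Q)$ is a polynomial in the $a_j$ \cite[Theorem~4.1]{Spe}, see also \cite{Pix}.
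\item[(P2)] Put $E_\xi(t)=(1-e^{\xi t})/t$. Give an edge $e=(f,f')$ the \emph{parameter} $\xi_e=-w(f)w(f')$. By \cite[Theorem~1]{JPPZ}, the class $2^g\DR_g(a_1,\dots,a_n)$ is the degree $g$ part of
\[
\sum_\Gamma\frac1{|\Aut\Gamma|}(\mathrm{gl}_\Gamma)_*\Big(\prod_je^{a_j^2\psi_j}\cdot\Av_\Gamma\prod_{e=(f,f')}E_{\xi_e}(\psi_f+\psi_{f'})\Big).
\]
\end{itemize}
These facts give the polynomiality of the DR cycle, which already enters the definition of the hierarchy. By (P1) we may let $Q$ depend polynomially on $r$, and then $\Av_\Gamma(rQ)=0$.

\subsubsection{Rubber calculus}
For lists $\vec a,\vec b$ of positive integers with equal sums, let $\oM^\bullet(\vec a,-\vec b)$ be the space of stable rubber maps to $\mathbb P^1$ with labelled profiles $\vec a$ over $0$ and $\vec b$ over $\infty$. The domain has any genus and may be disconnected, each connected component having positive degree. A connected component of genus $0$ with two marked points is called a \emph{cylinder}. By stability, not all components are cylinders.

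Let $s$ be the map that stabilises the other components. The classes $\psi_j$ and $C$ are pulled back by $s$, and a cylinder carries $C_{0,2}$. Let $\tilde\psi_0,\tilde\psi_\infty$ be the cotangent classes of the target, pulled back from the Losev--Manin space. We use the following standard rules, see \cite{Li}, \cite[Section~1.5]{MP} and \cite[Section~2.2]{BSSZ}.
\begin{itemize}
\item[(R1)] A cylinder of degree $b$ contributes a factor $1/b$ to the virtual class. The divisor $\Delta$ along which the target breaks in two has class $\tilde\psi_0+\tilde\psi_\infty$, and
\[
\Delta\cap[\oM^\bullet(\vec a,-\vec a')]^\vir=\sum_{\vec b}\frac{b_1\cdots b_m}{m!}\,[\oM^\bullet(\vec a,-\vec b)]^\vir\boxtimes[\oM^\bullet(\vec b,-\vec a')]^\vir .
\]
Here $\boxtimes$ denotes gluing, and the formula holds separately for each topological type of the two halves. The classes $\tilde\psi_0$ and $\tilde\psi_\infty$ restrict to those of the first and the second half, respectively.
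\item[(R2)] If at least two connected components are not cylinders, then $s_*$ of the virtual class is zero \cite[Lemma~2.3]{BSSZ}.
\item[(R3)] On the components of $\oM^\bullet(\vec a,-\vec b)$ where the first marked point is not on a cylinder, we have
\begin{equation}\label{eq:psi}
\tilde\psi_0=a_1\psi_1+\Delta_1 .
\end{equation}
Here $\Delta_1$ is the part of $\Delta$ where this point lies on a cylinder of the first half.
\end{itemize}
Rule (R3) is \cite[Proposition~2.5 and Lemma~2.6]{BSSZ}. It is stated there up to the terms killed by (R2), so we recall why it holds as written. Suppose that the first point ends a chain of $j$ spheres contracted by $s$, whose nodes have smoothing parameters $t_1,\dots,t_j$. The natural map from the cotangent line of the stabilised curve to that of the domain is $t_1\cdots t_j$ times a unit. The $a_1$-th power of the latter line is the cotangent line of the target at $0$, and $t_\nu^{a_1}$ smooths the $\nu$-th node of the target. Hence the $a_1$-th power of this map is locally the product of the equations of the summands of $\Delta_1$.

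\subsection{Background on \texorpdfstring{$\Omega$}{Omega}-classes}
Throughout, $\suma\coloneqq a_1+\dots+a_n$, and $\pi$ forgets the last marked point. Let $a_j\geq0$ and $\suma>0$. Consider the moduli space of $\suma$-th roots of $\mathcal O(\sum a_jx_j)$, with universal curve $\varpi$, universal root $\mathcal L$ and projection $\rho$ to $\oM_{g,n}$. The class denoted by a Hebrew letter in \cite{BLS} is
\[
\He_{g,n}(\vec a)\coloneqq\suma^{1-g}\,\Omega^{[\suma]}_{g,n}(\suma,0;-a_1,\dots,-a_n)=\suma^{1-g}\rho_*\sum_j\suma^jc_j(-R^*\varpi_*\mathcal L).
\]
The class $\He_{g,n+1}(\vec a,0)\prod(1-a_j\psi_j)$ is the pull-back of $\He_{g,n}(\vec a)\prod(1-a_j\psi_j)$, by \cite[Theorem~4.1]{GLN}. The string equation for $\psi$-classes then gives
\begin{equation}\label{eq:Hepush}
\pi_*\He_{g,n+1}(\vec a,0)=\suma\,\He_{g,n}(\vec a).
\end{equation}

\section{Main statements}\label{sec:main}

Fix $n\ge1$, $0\le l\le g$ and $k\ge0$ with $2g-2+n>0$, and fix indices $\alpha_1,\dots,\alpha_n$. Collect the correlators in the series
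\[
P(\vec a)\coloneqq\sum_{d_1,\dots,d_n\ge0}\langle\tau_{d_1,\alpha_1}\cdots\tau_{d_n,\alpha_n}\rangle_{l,g-l;k}\;a_1^{d_1}\cdots a_n^{d_n}.
\]

\subsection{Correlators and the quantum \texorpdfstring{$A$}{A}-class}
For positive integers $a_1,\dots,a_n$, let $\oM^\sim_g(\vec a,-\suma)$ be the genus $g$ part of $\oM^\bullet(\vec a,-\suma)$. Its domains are connected, since they have only one point over $\infty$. The quantum $A$-class is
\[
A_{g,n}(\vec a)\coloneqq\frac1\suma\,\pi_*s_*\Big(\frac{\sum_{j}\hbar^{g-j}\lambda_j}{1-\tilde\psi_0}\,[\oM^\sim_g(\vec a,-\suma)]^\vir\Big).
\]

\begin{thm}[{\cite[Theorem~1]{BLS}}]\label{thm:A}
For every CohFT with unit, $P$ is a polynomial, and for all positive integers $a_1,\dots,a_n$ we have
\[
P(\vec a)=\Coeff_{\hbar^{g-l}}\int_{\oM_{g,n}}A_{g,n}(\vec a)\,c_{g,n;k}(v_{\alpha_1},\dots,v_{\alpha_n}).
\]
In other words, the right-hand side is a polynomial whose coefficients are the quantum correlators.
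\end{thm}

\subsection{Correlators and the \texorpdfstring{$\Omega$}{Omega}-class}

\begin{thm}[{\cite[Theorem~2]{BLS}}]\label{thm:He}
Suppose that $c_{g',n';k'}=0$ whenever $k'\ge g'-1+n'$. Then for all positive integers $a_1,\dots,a_n$ we have
\[
P(\vec a)=\int_{\oM_{g,n}}\lambda_l\,\He_{g,n}(\vec a)\,c_{g,n;k}(v_{\alpha_1},\dots,v_{\alpha_n}).
\]
In particular, this integral is a polynomial.
\end{thm}

\subsection{Forgetting a point of a DR cycle}

\begin{prop}\label{prop:push}
As a polynomial on the hyperplane $a_1+\dots+a_n+b=0$, the class $\pi_*\DR_g(a_1,\dots,a_n,b)$ is divisible by $b^2$.
\end{prop}

\begin{rem}
On curves of compact type this is \cite[Lemma~5.1]{BDGR18}. The general case is in \cite{BLS}, and a refinement is in \cite[Section~7]{BMP}. Like \cite{BLS}, we group the terms by legs and by edges, but we work directly with weightings.
\end{rem}

\section{Proof of the push-forward property}\label{sec:push}

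A stable graph with $n+1$ legs is obtained from a stable graph $\Gamma$ with $n$ legs in one of three ways. The last leg is attached to a vertex of $\Gamma$, or to a new rational vertex inserted in a leg, or to a new rational vertex inserted in an edge. By the orbit--stabiliser formula, we may sum in (P2) over all these positions with the weight $1/|\Aut\Gamma|$.

We work modulo $b^2$, so we drop the factor $e^{b^2\psi_{n+1}}$. If the last leg is at a vertex of $\Gamma$, then $\pi_*$ is given by the string equation. It is a sum over the other half-edges $f$ at this vertex, in which the factor $F(\psi_f)$ is replaced by $(F(\psi_f)-F(0))/\psi_f$. Thus each leg of $\Gamma$ accounts for two terms and each edge for three terms.

\subsection{Legs}
The parameter of the new edge inserted in the $j$-th leg is $(a_j+b)^2-r|a_j+b|$, and the multiple of $r$ can be dropped. So the two terms together replace $e^{a_j^2\psi_j}$ by
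\[
\frac{e^{a_j^2\psi_j}-1}{\psi_j}+\frac{1-e^{(a_j+b)^2\psi_j}}{\psi_j}=-2a_jb\,e^{a_j^2\psi_j}+O(b^2).
\]
The average of the edge factors of $\Gamma$ is a polynomial whose value at $b=0$ does not depend on the position of the last leg. Modulo $b^2$, the sum over all legs is therefore a multiple of $-2b\sum a_j=2b^2$.

\subsection{Edges}
Insert the last leg in an edge with cotangent classes $\psi,\psi'$. Let $\xi$ and $\zeta$ be the parameters of the two new edges, on the side of $\psi$ and of $\psi'$ respectively. Contracting either new edge gives a bijection of weightings. So we can write the three terms as one average over the subdivided graph, in which the factor of the edge is
\[
U(\xi,\zeta)=\frac{E_\zeta(\psi+\psi')-E_\zeta(\psi')}{\psi}+\frac{E_\xi(\psi+\psi')-E_\xi(\psi)}{\psi'}+E_\xi(\psi)E_\zeta(\psi').
\]
Since $\partial_\xi E_\xi(t)=-e^{\xi t}$, we have
\[
\partial_\xi U=e^{\xi\psi}\big(E_\xi(\psi')-E_\zeta(\psi')\big),\qquad
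\partial_\zeta U=e^{\zeta\psi'}\big(E_\zeta(\psi)-E_\xi(\psi)\big),\qquad U(0,0)=0.
\]
Thus $U$ and its gradient vanish on the diagonal, and $(\zeta-\xi)^2$ divides every coefficient of $U$.

Orient the two new edges in the same direction, and label the weights $w,w'$ of their tails so that $w'\equiv w+b \pmod r$. Their parameters are $w(w-r)$ and $w'(w'-r)$, so $\theta\coloneqq w'-w$ divides $\zeta-\xi$. It remains to show that $b^2$ divides $\Av(\theta^2Q)$ for every polynomial $Q$ in the weights.

For $0\le b<r$ we have $\theta\in\{b,b-r\}$, that is, $(\theta-b)^2=-r(\theta-b)$. Hence
\[
\Av(\theta^2Q)=2b\Av(\theta Q)-b^2\Av(Q)
\]
for $b\ge0$, and by (P1) for all $b$. The polynomial $\Av(\theta Q)$ is divisible by $b$, because $\theta=0$ when $b=0$. This proves Proposition~\ref{prop:push}. \qed

\section{Proof of the \texorpdfstring{$A$}{A}-class representation}\label{sec:A}

In Step~1 we describe how the densities depend on $u^1_0$ and $u^1_1$. In Step~2 we trade the evaluation $\ev$ for a vacuum expectation of Fourier modes. In Step~3 we compute this expectation with rubber maps. In Step~4 we return to the correlators.

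\subsection{Step 1: the densities}
Consider the generating series of the densities of \cite{BR}, with a constant added:
\[
G_\alpha(z)\coloneqq\frac{\eta_{\alpha1}}{z^2}+\frac{\eta_{\alpha\beta}u_0^\beta}{z}+\sum_{\substack{g,\vec b\\2g-1+m>0}}\frac h{m!}\Big(\int_{\DR_g(-|\vec b|,\vec b)}\frac{C_{g,m+1}(v_\alpha,v_{\vec\beta})}{1-z\psi_1}\Big)p^{\vec\beta}_{\vec b}\,e^{\ii|\vec b|x}.
\]

\begin{lem}\label{lem:G}
We have $\partial_0G_\alpha(z)=zG_\alpha(z)$ and $\partial G_\alpha(z)/\partial u^1_1=0$.
\end{lem}

\begin{proof}
For $b_0\in\mathbb Z$, the chain rule gives
\begin{align*}
\sum_s(\ii b_0)^s\frac{\partial G_\alpha(z)}{\partial u^1_s}&=e^{-\ii b_0x}\frac{\partial G_\alpha(z)}{\partial p^1_{b_0}}\\
&=\frac{\eta_{\alpha1}}z+\sum_{\substack{g,\vec b\\2g+m>0}}\frac h{m!}\Big(\int_{\DR_g(-|\vec b|-b_0,\vec b,b_0)}\frac{C_{g,m+2}(v_\alpha,v_{\vec\beta},v_1)}{1-z\psi_1}\Big)p^{\vec\beta}_{\vec b}\,e^{\ii|\vec b|x}.
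\end{align*}
The terms with $(g,m)=(0,1)$ add up to $\eta_{\alpha\beta}u_0^\beta$. In all other terms $C$ is a pull-back by $\pi$, and
\[
\frac1{1-z\psi_1}=(1+zD)\,\pi^*\frac1{1-z\psi_1},
\]
where $D\cong\oM_{g,m+1}$ is the divisor on which the first and the last points collide. The summand $1$ contributes $O(b_0^2)$ by Proposition~\ref{prop:push}. On $D$ the two weights add up, so the DR cycle restricts to $\DR_g(-|\vec b|,\vec b)$, see \cite[Section~4.1]{BGR}. The total is $zG_\alpha(z)+O(b_0^2)$. Now compare the coefficients of $b_0^0$ and $b_0^1$.
\end{proof}

For a formal variable $a$, define
\[
H_\alpha(z;a)\coloneqq\sum_s(-\partial_x-\ii a)^s\frac{\partial G_\alpha(z)}{\partial u^1_s},\qquad
[f,f']_a\coloneqq\sum_{I,J,j}\kappa_{I,J,j}\,\partial_If\cdot(\partial_x+\ii a)^j\partial_Jf'.
\]
The second expression is a $\lambda$-bracket, in the language of vertex algebras. For $a\in\mathbb Z$, the chain rule and \eqref{eq:local} give
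\begin{equation}\label{eq:modes}
e^{\ii ax}H_\alpha(z;a)=\sum_{b\in\mathbb Z}e^{\ii bx}\frac{\partial G_\alpha(z)_{(a)}}{\partial p^1_{-b}},\qquad
e^{\ii ax}[f,f']_a=[f,f'_{(a)}].
\end{equation}
At $a=0$, the first formula reads $H_\alpha(z;0)=\eta_{\alpha1}/z+\sum_{d\ge0}z^dH_{d-1,\alpha}$. The zero mode of this series is $\partial_0\overline G_\alpha(z)=z\overline G_\alpha(z)$. Hence $\overline G_\alpha(z)=\sum_{d\ge0}z^d\overline H_{d,\alpha}$ up to central terms. Our aim is to compute
\[
W(\vec z)\coloneqq\hbar^{1-n}\ev\big[\cdots[H_{\alpha_1}(z_1;0),\overline G_{\alpha_2}(z_2)],\dots,\overline G_{\alpha_n}(z_n)\big].
\]

\subsection{Step 2: from the topological solution to the vacuum}
Put
\[
R(\vec z;\vec a)\coloneqq h^{1-n}\big[\cdots[H_{\alpha_1}(z_1;a_1),G_{\alpha_2}(z_2)]_{a_2},\dots,G_{\alpha_n}(z_n)\big]_{a_n}\Big|_{u=0}.
\]

\begin{prop}\label{prop:shift}
We have the equality of Laurent polynomials
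\[
\Coeff_{g,l,k}W(\ii\vec a)=\ii^{2g-2+n-l-k}\Coeff_{g,l,k}R(\vec a;\vec a).
\]
It holds for all $g\geq 0$ and $n\geq 1$.
\end{prop}

\begin{proof}
Let $\sigma$ be the substitution $u^1_1\mapsto u^1_1+1$, so that $\ev f=(\sigma f)|_{u=0}$. It commutes with all $\partial/\partial u^\alpha_s$, and $\sigma\partial_x=(\partial_x+\partial_0)\sigma$. By Lemma~\ref{lem:G}, $\sigma$ fixes $G_\alpha(z)$ and $\partial_0$ multiplies it by $z$. Therefore
\[
\sigma\,\partial_x^j\partial_JG_\alpha(z)=(\partial_x+z)^j\partial_JG_\alpha(z).
\]
For $z=\ii a$ this gives
\[
\sigma H_\alpha(z;0)=H_\alpha(z;a),\qquad\sigma[f,\overline G_\alpha(z)]=[\sigma f,G_\alpha(z)]_a .
\]
Consequently $W(\ii\vec a)=\ii^{n-1}R(\ii\vec a;\vec a)$.

Now give $u^\alpha_s,\hbar,\epsilon^2,\mu,z,a$ the degrees $1,2,1,-1,-1,0$. The DR cycle in $\oM_{g,m+1}$ has dimension $2g-2+m$, so $G_\alpha(z)$ is homogeneous of degree $2$. Thus $H_\alpha(z;a)$ has degree $1$, the operator $h^{-1}[\,\cdot\,,G_\alpha(z)]_a$ preserves degrees, and $R$ has degree $1$. It follows that $\Coeff_{g,l,k}R$ is homogeneous of degree $2g-1-l-k$ in $\vec z$, which gives the stated power of $\ii$. The exponents of the $z_j$ are bounded below, so only finitely many monomials in $\vec z$ occur. Their coefficients are polynomials in $\vec a$.
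\end{proof}

Let $\mathcal F$ be the ring of polynomials in the $p^\alpha_{-b}$, $b>0$, over $\mathbb C[[\epsilon,\hbar,\mu]][\hbar^{-1}]$. We give $p^\alpha_{-b}$ the \emph{energy} $b$, and use the generators
\[
q_{\alpha,b}\coloneqq\frac{\eta_{\alpha\beta}\,p^\beta_{-b}}{hb}.
\]
Fourier modes act on $\mathcal F$ in normal order: $p^\alpha_{-b}$ acts by multiplication, $p^\alpha_0$ by zero, and $p^\alpha_b$ by $\partial/\partial q_{\alpha,b}$. Under this action the star product becomes composition, and $f_{(a)}$ raises the energy by $a$. The value at $p=0$ becomes the vacuum expectation $\langle\,\cdot\,\rangle$, that is, the constant term of the image of $1$.

Let the $a_j$ be integers with $a_2,\dots,a_n>0$. By \eqref{eq:modes}, $R$ is the vacuum expectation of a nested commutator of modes. A product whose leftmost factor raises the energy has expectation zero, so only one ordering remains:
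\begin{equation}\label{eq:vev}
R(\vec z;\vec a)=h^{1-n}\Big\langle\frac{\partial G_{\alpha_1}(z_1)_{(a_1)}}{\partial p^1_{-\suma}}\,G_{\alpha_2}(z_2)_{(a_2)}\cdots G_{\alpha_n}(z_n)_{(a_n)}\Big\rangle .
\end{equation}
Suppose that $a_1>0$ as well. Then the last $n-1$ factors send $1$ to a vector of energy less than $\suma$, which is killed by $\partial/\partial p^1_{-\suma}$. Let $\ell_\suma$ be the linear form on $\mathcal F$ that extracts the coefficient of the monomial $p^1_{-\suma}$. The Leibniz rule gives
\begin{equation}\label{eq:RPhi}
R(\vec a;\vec a)=h\,\ell_\suma\big(\Phi_{\alpha_1,a_1}\cdots\Phi_{\alpha_n,a_n}1\big),\qquad\Phi_{\alpha,a}\coloneqq h^{-1}G_\alpha(a)_{(a)}.
\end{equation}

\subsection{Step 3: the rubber operator}
For a power series $\varphi$ in $\tilde\psi_0,\tilde\psi_\infty$, define an operator $\Rub[\varphi]$ on $\mathcal F$ by $\Rub[\varphi]1=0$ and
\begin{equation}\label{eq:Rub}
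\Rub[\varphi]\,(q_{\alpha_1,a_1}\cdots q_{\alpha_n,a_n})\coloneqq\sum_{\vec b}\frac1{m!}\Big(\int_{[\oM^\bullet(\vec a,-\vec b)]^\vir}\varphi\;C(v_{\vec\alpha},v_{\vec\beta})\Big)p^{\vec\beta}_{-\vec b}.
\end{equation}
Rule (R1) has two consequences for this formula.
\begin{itemize}
\item A cylinder through the $j$-th point contributes the factor $q_{\alpha_j,a_j}$.
\item Breaking the target corresponds to composing operators, with the half containing $0$ acting first. Indeed, $p^\beta_{-b}=b\cdot h\eta^{\beta\gamma}q_{\gamma,b}$ supplies both the multiplicity of a node and the gluing factor of $C$.
\end{itemize}
Put
\[
T\coloneqq\Rub\Big[\frac1{1-\tilde\psi_0}\Big],\qquad S\coloneqq1+T.
\]

\begin{prop}\label{prop:S}
For $a>0$ we have $S\circ q_{\alpha,a}=\Phi_{\alpha,a}\circ S$.
\end{prop}

\begin{proof}
Write $q=q_{\alpha,a}$. By the definition of $G_\alpha$, we have $\Phi_{\alpha,a}=q+B$, where
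\[
B=\sum_{\substack{g,\ |\vec b|=-a\\2g-1+m>0}}\frac1{m!}\Big(\int_{\DR_g(a,\vec b)}\frac{C_{g,m+1}(v_\alpha,v_{\vec\beta})}{1-a\psi_1}\Big)p^{\vec\beta}_{\vec b}.
\]
Let $f$ be a monomial in the generators. We compute $T(qf)$, with the first marked point corresponding to $q$. The maps for which this point lies on a cylinder contribute $q\,Tf$. On the other components, \eqref{eq:psi} gives
\[
\frac1{1-\tilde\psi_0}=\frac1{1-a\psi_1}+\frac{\Delta_1}{(1-a\psi_1)(1-\tilde\psi_0)}.
\]

The first summand is a pull-back by $s$. By (R2), only those maps contribute for which every component not containing the first point is a cylinder. So we choose some factors of $f$, put them on a DR cycle together with the first point and any points over $\infty$, and leave the other factors unchanged. Since $p^\beta_b$ acts as $\partial/\partial q_{\beta,b}$ for $b>0$, the result is $Bf$.

In the second summand the target breaks. On the half containing $0$, the first point lies on a cylinder and the integrand is $1/(1-\tilde\psi_0)$. This half sends $qf$ to $q\,Tf$. The other half carries $1/(1-a\psi_1)$, and by the previous paragraph it sends $q\,Tf$ to $B\,Tf$.

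Altogether, $S(qf)=qf+q\,Tf+Bf+B\,Tf=(q+B)Sf$.
\end{proof}

Since $S1=1$, formula \eqref{eq:RPhi} becomes $R(\vec a;\vec a)=h\,\ell_\suma S(q_{\alpha_1,a_1}\cdots q_{\alpha_n,a_n})$. The form $\ell_\suma$ selects the terms of \eqref{eq:Rub} with a single point over $\infty$, carrying the unit. Let $I(\vec a)$ be the right-hand side in Theorem~\ref{thm:A}. We have $h^{g-l}(-\epsilon^2)^l=\ii^{g+l}\hbar^{g-l}\epsilon^{2l}$, so the projection formula for $\pi$ gives
\begin{equation}\label{eq:SI}
\Coeff_{g,l,k}\,h\,\ell_\suma S(q_{\alpha_1,a_1}\cdots q_{\alpha_n,a_n})=\ii^{g+l}\,\suma\,I(\vec a).
\end{equation}
By Proposition~\ref{prop:shift}, we obtain for all positive integers $a_j$
\begin{equation}\label{eq:WI}
\Coeff_{g,l,k}W(\ii\vec a)=\ii^{3g-2+n-k}\,\suma\,I(\vec a).
\end{equation}

\subsection{Step 4: the string equation}
We claim that
\begin{equation}\label{eq:WP}
\Coeff_{g,l,k}W(\ii\vec a)=\ii^{3g-2+n-k}\,\suma\,P(\vec a).
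\end{equation}
We use that $\partial_0$ is a derivation of the star product, that it commutes with $\partial_x$, and that $\ev\partial_x=\ev\partial_0$.

The series $\Omega=\sum z_1^{d_1}z_2^{d_2}\Omega_{d_1,\alpha_1;d_2,\alpha_2}$ satisfies $\hbar\partial_x\Omega=[H_{\alpha_1}(z_1;0),\overline G_{\alpha_2}(z_2)]$. By Lemma~\ref{lem:G}, the series
\begin{equation}\label{eq:gamma}
\gamma(z_1,z_2)\coloneqq(\partial_0-z_1-z_2)\,\Omega
\end{equation}
is killed by $\partial_x$, so it does not depend on $u$. The normalisation \eqref{eq:norm} says exactly that it does not depend on $z_1,z_2$ either. Its value is then $\eta_{\alpha_1\alpha_2}$, by Lemma~\ref{lem:const}.

For $n\ge2$, put $X=\hbar^{2-n}[\cdots[\Omega,\overline G_{\alpha_3}(z_3)],\dots,\overline G_{\alpha_n}(z_n)]$. Then
\[
W=\ev\partial_xX=\ev\partial_0X=(z_1+\dots+z_n)\ev X+\delta_{n,2}\,\eta_{\alpha_1\alpha_2}.
\]
The last term only affects the unstable case $(g,n)=(0,2)$. So \eqref{eq:WP} follows from the definition of the correlators.

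For $n=1$, note that $H_{-1,1}=\eta_{1\beta}u^\beta_0$. Indeed, in all its other terms the DR cycle and the integrand are pulled back under the map forgetting the first point. By \eqref{eq:modes} we get $[H_{-1,1},\overline G_\alpha(z)]=\hbar\partial_xH_\alpha(z;0)$. Hence the differences $\Omega_{0,1;d,\alpha}-H_{d-1,\alpha}$ are constants. They vanish, because $\partial_0$ sends the difference with index $d+1$ to the one with index $d$. Thus
\[
W(z)=\frac{\eta_{\alpha1}}z+\sum_{d\ge0}z^d\ev\Omega_{0,1;d,\alpha}.
\]
The term $d=0$ is zero, since
\[
W(z)=z\ev G_\alpha(z)+\sum_{s\ge1}(-z)^s\ev\frac{\partial G_\alpha(z)}{\partial u^1_s}=\frac{\eta_{\alpha1}}z+O(z).
\]
As $g\geq1$ here, \eqref{eq:WP} again follows from the definition.

The left-hand side of \eqref{eq:WP} has finitely many terms, so $P$ is a polynomial. Comparing \eqref{eq:WP} with \eqref{eq:WI} proves Theorem~\ref{thm:A}. \qed

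\begin{ex}
Take the trivial CohFT, with $g=1$, $l=0$ and $n=2$. Use $\int_{\DR_1(a,-a)}\psi_1=(a^2-1)/24$ and $\int_{\DR_1(a_1,a_2,-\suma)}\psi_1^2=(a_2^2+\suma^2-1)/24$ from \cite{BSSZ}. With $f=q_{1,a_2}$, one term of $Bf$ and two terms of $B\,Tf$ contribute:
\[
\suma P=\frac{a_1^2(a_2^2+\suma^2-1)}{24}+\frac{a_2^2(a_2^2-1)}{24}+\frac{a_1}2\sum_{b=1}^{a_2-1}b(a_2-b)=\frac{\suma^2(a_1^2+a_2^2-1)}{24}.
\]
This agrees with the formula of \cite{Blot}.
\end{ex}

\section{Proof of the \texorpdfstring{$\Omega$}{Omega}-class representation}\label{sec:He}

\subsection{The inverse of the rubber operator}
Put $T'\coloneqq\Rub[1/(1+\tilde\psi_\infty)]$. By (R1),
\[
\frac1{1-\tilde\psi_0}-\frac1{1+\tilde\psi_\infty}=\frac{\Delta}{(1+\tilde\psi_\infty)(1-\tilde\psi_0)} .
\]
This says that $T-T'=T'T$, that is,
\begin{equation}\label{eq:inverse}
(1-T')S=1.
\end{equation}

\subsection{Localization}
We follow \cite[Section~4]{BLS2}. Let $2g-1+n>0$. Consider connected genus $g$ stable maps to the projective line with a $B\mathbb Z_\suma$-point at $\infty$, relative to $0$ with profile $\vec a$, and with one further untwisted marked point. The virtual dimension is $2g+n$. Cap the equivariant virtual class with the pull-back of the class of $\infty$ at the extra point, and push it forward to $\oM_{g,n+1}$. The result is polynomial in the equivariant parameter and has total degree $g-1$. Setting the parameter equal to $1$, we get a class with no components of degree above $g-1$.

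We compute this class by virtual localization \cite{GP,GV}. The degrees of the edges at a vertex over $\infty$ add up to a multiple of $\suma$. So there is exactly one such vertex, and it carries the extra point. Let $g'$ be its genus and $\vec b$ the degrees of its edges. The contributions of the fixed loci are computed in \cite{JPT} and listed in \cite[Section~4]{BLS2}. Up to a common nonzero factor, they are as follows.
\begin{itemize}
\item The vertex and its edges give $\He_{g',m+1}(\vec b,0)$, where in the unstable case $\He_{0,2}(\suma,0)\coloneqq1/\suma$.
\item If the target expands, the rubber part gives $-b_1\cdots b_m/(1+\tilde\psi_\infty)$.
\end{itemize}
Hence the class
\[
\Upsilon_g\coloneqq\He_{g,n+1}(\vec a,0)-\sum_{g',\vec b}\frac{b_1\cdots b_m}{m!}\;s_*\Big(\frac{[\oM^\bullet(\vec a,-\vec b)]^\vir}{1+\tilde\psi_\infty}\Big)\boxtimes\He_{g',m+1}(\vec b,0),
\]
in which the glued curves have genus $g$, has degree at most $g-1$.

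\subsection{Pairing with the CohFT}
We have $\Upsilon_0=0$. For $g\ge1$, the hypothesis of Theorem~\ref{thm:He} shows that $C_{g,n+1}(v_{\vec\alpha},v_1)=\pi^*C_{g,n}(v_{\vec\alpha})$ has degree at most $g+(g-2+n)$. Its product with $\Upsilon_g$ has degree at most $3g-3+n<\dim\oM_{g,n+1}$. In all cases, therefore,
\begin{equation}\label{eq:Ups}
\int_{\oM_{g,n+1}}\Upsilon_g\,C_{g,n+1}(v_{\vec\alpha},v_1)=0.
\end{equation}

Define a linear form on the energy $\suma$ part of $\mathcal F$ by
\[
\omega(q_{\beta_1,b_1}\cdots q_{\beta_m,b_m})\coloneqq\sum_{g\ge0}\int_{\oM_{g,m+1}}\He_{g,m+1}(\vec b,0)\,C_{g,m+1}(v_{\vec\beta},v_1).
\]
The unstable term $(g,m)=(0,1)$ is included, with the value $\eta_{\beta_11}/(h\suma)=\ell_\suma(q_{\beta_1,\suma})$. The sum of \eqref{eq:Ups} over $g$ reads $\omega-\ell_\suma-\omega T'=0$. By \eqref{eq:inverse}, we conclude that
\[
\omega=\ell_\suma S.
\]
Apply both sides to $h\,q_{\alpha_1,a_1}\cdots q_{\alpha_n,a_n}$ and take $\Coeff_{g,l,k}$. By \eqref{eq:Hepush} and \eqref{eq:SI}, the integral in Theorem~\ref{thm:He} equals $I(\vec a)$. This is $P(\vec a)$ by Theorem~\ref{thm:A}. \qed

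\section{Proof of a technical statement}\label{sec:tech}

The argument of this section uses only Steps~1 and~2 and the definition \eqref{eq:gamma} of $\gamma$.

\begin{lem}\label{lem:const}
For any choice of the constants of integration in $\Omega$, we have $\gamma(-z,z)=\eta_{\alpha_1\alpha_2}$. Consequently, exactly one choice satisfies \eqref{eq:norm}, and for this choice $\gamma=\eta_{\alpha_1\alpha_2}$.
\end{lem}

\begin{proof}
Changing the constants adds an arbitrary multiple of $z_1+z_2$ to $\gamma$, so the second assertion follows from the first.

Take $n=2$. Applying $\ev$ to \eqref{eq:gamma} gives $\gamma(-z,z)=W(-z,z)$. By Proposition~\ref{prop:shift}, it suffices to show that $R(\vec a;\vec a)=\eta_{\alpha_1\alpha_2}$ for $\vec a=(-a,a)$ and every integer $a>0$. By \eqref{eq:vev} and Lemma~\ref{lem:G},
\[
R(\vec a;\vec a)=-\frac ah\,\big\langle G_{\alpha_1}(-a)_{(-a)}\,G_{\alpha_2}(a)_{(a)}\big\rangle .
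\]
Each factor consists of a term coming from $\eta_{\alpha\beta}u^\beta_0/z$ and a sum of DR integrals. The product of the first two terms contributes $\eta_{\alpha_1\alpha_2}$ to $R$. For the product of the two sums we use \cite[Corollary~2.2]{BSSZ}:
\[
\sum_{\substack{g_1,g_2,\ b_j>0\\ g_1+g_2+m-1=g}}\frac{b_1\cdots b_m}{m!}\,\DR_{g_1}(a,-\vec b)\boxtimes\DR_{g_2}(\vec b,-a)=a(\psi_1+\psi_2)\,\DR_g(-a,a),
\]
where both factors on the left are stable. The three remaining products therefore contribute
\[
-ah\sum_{g\ge1}\int_{\DR_g(-a,a)}C_{g,2}(v_{\alpha_1},v_{\alpha_2})\Big(\frac1{1+a\psi_1}-\frac1{1-a\psi_2}+\frac{a(\psi_1+\psi_2)}{(1+a\psi_1)(1-a\psi_2)}\Big).
\]
The expression in parentheses is zero.
\end{proof}

\begin{thebibliography}{BDGR20}

\bibitem[BMP25]{BMP} Y.~Bae, S.~Molcho, A.~Pixton, \emph{Fourier transforms and Abel--Jacobi theory}, arXiv:2506.06116.

\bibitem[Blo22]{Blot} X.~Blot, \emph{The quantum Witten--Kontsevich series and one-part double Hurwitz numbers}, Geom. Topol. 26 (2022), 1669--1743.

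\bibitem[BB24]{BB} X.~Blot, A.~Buryak, \emph{Quantum intersection numbers and the Gromov--Witten invariants of $\mathbb{CP}^1$}, arXiv:2402.16464.

\bibitem[BLS24a]{BLS} X.~Blot, D.~Lewa\'nski, S.~Shadrin, \emph{Cohomological representations of quantum tau functions}, arXiv:2411.03499.

\bibitem[BLS24b]{BLS2} X.~Blot, D.~Lewa\'nski, S.~Shadrin, \emph{Rooted trees with level structures, $\Omega$-classes and double ramification cycles}, arXiv:2406.06205.

\bibitem[Bur15]{Bur} A.~Buryak, \emph{Double ramification cycles and integrable hierarchies}, Comm. Math. Phys. 336 (2015), 1085--1107.

\bibitem[BDGR18]{BDGR18} A.~Buryak, B.~Dubrovin, J.~Gu\'er\'e, P.~Rossi, \emph{Tau-structure for the double ramification hierarchies}, Comm. Math. Phys. 363 (2018), 191--260.

\bibitem[BDGR20]{BDGR20} A.~Buryak, B.~Dubrovin, J.~Gu\'er\'e, P.~Rossi, \emph{Integrable systems of double ramification type}, Int. Math. Res. Not. 2020, no.~24, 10381--10446.

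\bibitem[BGR19]{BGR} A.~Buryak, J.~Gu\'er\'e, P.~Rossi, \emph{DR/DZ equivalence conjecture and tautological relations}, Geom. Topol. 23 (2019). Numbering as in arXiv:1705.03287.

\bibitem[BR16]{BR} A.~Buryak, P.~Rossi, \emph{Double ramification cycles and quantum integrable systems}, Lett. Math. Phys. 106 (2016). Numbering as in arXiv:1503.03687.

\bibitem[BSSZ15]{BSSZ} A.~Buryak, S.~Shadrin, L.~Spitz, D.~Zvonkine, \emph{Integrals of $\psi$-classes over double ramification cycles}, Amer. J. Math. 137 (2015). Numbering as in arXiv:1211.5273.

\bibitem[EGH00]{EGH} Y.~Eliashberg, A.~Givental, H.~Hofer, \emph{Introduction to symplectic field theory}, Geom. Funct. Anal. (2000), Special Volume, Part~II.

\bibitem[GLN23]{GLN} A.~Giacchetto, D.~Lewa\'nski, P.~Norbury, \emph{An intersection-theoretic proof of the Harer--Zagier formula}, Algebr. Geom. 10 (2023).

\bibitem[GP99]{GP} T.~Graber, R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999).

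\bibitem[GV05]{GV} T.~Graber, R.~Vakil, \emph{Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. 130 (2005).

\bibitem[JPPZ17]{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton, D.~Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES 125 (2017), 221--266.

\bibitem[JPT11]{JPT} P.~Johnson, R.~Pandharipande, H.-H.~Tseng, \emph{Abelian Hurwitz--Hodge integrals}, Michigan Math. J. 60 (2011).

\bibitem[Kat05]{Katz} E.~Katz, \emph{Formalism for relative Gromov--Witten invariants}, arXiv:math/0507321.

\bibitem[Li02]{Li} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).

\bibitem[MP06]{MP} D.~Maulik, R.~Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006).

\bibitem[OP06]{OP} A.~Okounkov, R.~Pandharipande, \emph{The equivariant Gromov--Witten theory of $\mathbb P^1$}, Ann. of Math. 163 (2006).

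\bibitem[Pix23]{Pix} A.~Pixton, \emph{DR cycle polynomiality and related results}, notes, \url{https://public.websites.umich.edu/~pixton/papers/DRpoly.pdf}.

\bibitem[Spe24]{Spe} P.~Spelier, \emph{Polynomiality of the double ramification cycle}, arXiv:2401.17421.

\end{thebibliography}

\end{document}
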